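\documentclass[11pt]{article}

\usepackage[cm]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Alg}{\mathsf{A}}
\newcommand{\Last}{\mathsf{L}}
\newcommand{\Refine}{\mathsf{Refine}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Ex}[1]{\mathop{\mathbf{E}}\!\left[ #1 \right]}
\newcommand{\Prob}[1]{\mathop{\mathbf{Pr}}\!\left[ #1 \right]}
\newcommand{\etal}{\textit{et~al.}}

\begin{document}

\title{Around the Hypothesis Class in $\log^* n$ Rounds:\\
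   Optimal Proper Learning via Iterated Radon Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Bousquet \etal\ \cite{bhmz20} showed that a class of VC dimension $d$
    and dual Helly number $k$ can be PAC learned properly from
    $O\bigl(k^2 (d \log k + \log \delta^{-1})/\eps\bigr)$ examples, while
    their lower bound is only logarithmic in $k$. We close this gap by
    proving that $O\bigl((d \log k + \log \delta^{-1})/\eps\bigr)$ examples
    suffice. Together with the classical bound for consistent learners,
    this determines the worst-case sample complexity of proper learning,
    up to an absolute constant, jointly in $d$, $k$, $\eps$ and $\delta$.
    The learner iterates Radon points of hypotheses. Its analysis adapts
    the urn argument of Har-Peled and Jones for approximating centerpoints
    to the case where the balls drawn from the urn are correlated.
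\end{abstract}


\section{Introduction}

\paragraph*{Notation.}
All constants hidden by $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are
absolute. We write $\ln^* n$ for the number of times that $\ln$ has to be
applied to $n$ to reach a value at most $1$. As is customary, all maps that
appear are assumed to be measurable. This is automatic when the domain is
countable.

\paragraph*{Proper learning.}
Let $\HH$ be a class of functions from a domain $X$ to $\{0,1\}$, of VC
dimension $d \geq 1$. In realizable PAC learning, one receives independent
labeled examples from an unknown distribution on which some member of $\HH$
never errs. The task is to output a classifier that, with probability at
least $1-\delta$, has error at most $\eps$. Any member of $\HH$ that agrees
with a sample of size
\begin{equation}
    \label{eq:erm}
    O\bigl( (d \log \eps^{-1} + \log \delta^{-1})/\eps \bigr)
\end{equation}
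will do \cite{behw89}, and $\Omega\bigl((d + \log \delta^{-1})/\eps\bigr)$
examples are needed for every nontrivial class \cite{behw89,ehkv89}.
Building on work of Simon \cite{s15}, Hanneke \cite{h16} removed the factor
$\log \eps^{-1}$. Other optimal learners were later found by Larsen
\cite{l23} and by Aden-Ali \etal\ \cite{acsz23}. All of them output a
majority vote, which in general does not belong to $\HH$. A learner is
\emph{proper} if its output always does. We denote by $m_\HH(\eps,\delta)$
the least number of examples with which a (possibly randomized) proper
learner succeeds for every such distribution.

\paragraph*{The dual Helly number.}
Bousquet, Hanneke, Moran and Zhivotovskiy \cite{bhmz20} found the parameter
that decides whether a proper learner can avoid the factor
$\log \eps^{-1}$. The \emph{dual Helly number} of $\HH$ is the least $k$ such
that every set of labeled examples that no member of $\HH$ agrees with has a
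subset of size at most $k$ with the same property. They proved that
\begin{equation}
    \label{eq:bhmz}
    m_\HH(\eps,\delta) =
    O\Bigl( \frac{k^2}{\eps} \bigl( d \log k + \log \delta^{-1} \bigr) \Bigr),
\end{equation}
and they constructed classes that need roughly $(d/\eps) \log (k/d)$ examples
when $\eps$ is small. Thus the upper bound is polynomial in $k$ and the lower
bound is logarithmic. To the best of our knowledge, Eq.~\eqref{eq:bhmz} has
not been improved since. The gap matters: Eq.~\eqref{eq:bhmz} improves on
Eq.~\eqref{eq:erm} only when $\eps$ is exponentially small in $k^2$.

\paragraph*{Iterated Radon points.}
Clarkson \etal\ \cite{cemst96} approximate a centerpoint by repeatedly
replacing $t$ random points with their Radon point. Har-Peled and Jones
\cite{hj21} recast this as an urn (see \cite{fd26} for recent work on the
method). Fix a halfspace and color the points inside it red. A Radon point
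can be red only if two of its inputs are. Hence, if a $p$ fraction of the urn
is red, the new ball is red with probability at most $\binom{t}{2} p^2$. Red
therefore dies out if it starts below a threshold of order $1/t^2$.

The same operation applies to hypotheses. Kamp \etal\ \cite{kbmg17} used
iterated Radon points to parallelize learning in Euclidean hypothesis spaces.
The learner behind Eq.~\eqref{eq:bhmz} recursively merges $k+1$ hypotheses
into one that errs only where two of them do. Its analysis bounds the common
error of each pair, as in \cite{s15,h16}, and sums over the pairs. This is
the source of the factor $k^2$.

\paragraph*{Our results.}
We keep the merging operation and change the analysis and the way the data
are shared. We consider one urn for each example, in which a hypothesis is
red if it errs on that example. The hypotheses are trained on overlapping
samples, so they are not independent. Hypercontractivity nevertheless gives
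the bound $\binom{t}{2} p^{1+\gamma}$, for some $\gamma > 0$, and so there is
still a threshold. The few urns that start above it are handled together, by
one application of Sauer's lemma to the Radon point itself. We obtain the
following.

\begin{enumerate}[label=(\Alph*),itemsep=0pt]
    \item \textbf{Logarithmic dependence on the Helly number.}
    For $k \geq 2$, we present a proper learner whose error on $n$ examples
    is $O\bigl((d \log k + \log \delta^{-1})/n\bigr)$ with probability at
    least $1-\delta$. This removes the factor $k^2$ from
    Eq.~\eqref{eq:bhmz}. The learner uses $\ln^* n + O(1)$ rounds of Radon
    points, and it does not require the labels to be binary. See
    Theorem~\ref{thm:main}.

    \item \textbf{The sample complexity of proper learning.}
    The maximum of $m_\HH(\eps,\delta)$, over all classes of VC dimension at
    most $d$ and dual Helly number at most $k$, is
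    \begin{equation*}
        \Theta\Bigl(
        \frac{d \log \min(k, \eps^{-1}) + \log \delta^{-1}}{\eps} \Bigr).
    \end{equation*}
    The lower bound is a routine variant of the coupon collector argument
    of \cite{bhmz20}. See Theorem~\ref{thm:tight}.

    \item \textbf{The price of being proper.}
    For \emph{every} class of constant VC dimension, insisting on a proper
    learner costs a factor of $\Theta(\log k)$ in the sample size, at the
    worst value of $\eps$. See Theorem~\ref{thm:price}.
\end{enumerate}

\paragraph*{Paper organization.}
Section~\ref{sec:background} collects definitions and standard tools. The
learner and its analysis are in Section~\ref{sec:learner}.
Sections~\ref{sec:tight} and~\ref{sec:price} derive (B) and (C). Two
elementary lemmas are proved in Appendix~\ref{apnd:missing}.


\section{Background}
\label{sec:background}

\subsection{Learning problems and VC dimension}

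\begin{definition}
    A \emph{learning problem} consists of a set $\HH$ of \emph{hypotheses}
    and a set $\EE$ of \emph{examples}, where each hypothesis either
    \emph{fits} or \emph{fails} each example. A set or multiset of examples
    is \emph{realizable} if some hypothesis fits all its elements. A
    \emph{sample} is a finite multiset of examples.

    Given a distribution $\DD$ on $\EE$, the \emph{error} $\err(h)$ of
    $h \in \HH$ is the probability that $h$ fails an example drawn from
    $\DD$. The distribution is \emph{realizable} if $\err(h) = 0$ for some
    $h \in \HH$.
\end{definition}

\begin{definition}
    A finite set $Y \subseteq \EE$ is \emph{shattered} if for every
    $T \subseteq Y$ some hypothesis fails the examples of $T$ and fits those
    of $Y \setminus T$. The \emph{VC dimension} of the problem is the
    maximum size of a shattered set.
\end{definition}

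In binary classification $\EE = X \times \{0,1\}$, and $h$ fits $(x,y)$ if
$h(x) = y$. A shattered set cannot contain both $(x,0)$ and $(x,1)$, so the
above is the usual VC dimension of $\HH$.

\begin{lemma}[Sauer's lemma \cite{s72}]
    \label{lem:sauer}
    Consider a problem of VC dimension at most $d$, where $d \geq 1$. Let
    $R$ be a sample, and let $m \geq \max(|R|, d)$ be a real number. Then
    there are at most $(em/d)^d$ different sets of the form
    $\{u \in R \mid h \text{ fails } u\}$, where $h \in \HH$.
\end{lemma}

\subsection{The Helly number and Radon points}

\begin{definition}
    The \emph{Helly number} of a learning problem is the least $k$ such that
    every set of examples that is not realizable has a subset of size at
    most $k$ that is not realizable. For binary classification, this is the
    dual Helly number of $\HH$.
\end{definition}

\begin{definition}
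    A \emph{Radon point} of $h_0, \ldots, h_k \in \HH$ is a hypothesis
    $h \in \HH$ that fits every example that is fitted by at least $k$ of
    $h_0, \ldots, h_k$.
\end{definition}

If the hypotheses are points of $\mathbb{R}^{k-1}$ and the examples are convex
constraints, then the usual Radon point of $k+1$ points has this property. In
universal algebra, such an operation is known as a near-unanimity operation
\cite{bp75}.

\begin{lemma}[\cite{bhmz20}]
    \label{lem:radon}
    If the Helly number is at most $k$, then any $h_0, \ldots, h_k \in \HH$
    have a Radon point.
\end{lemma}
\begin{proof}
    Let $Y$ be the set of examples that are failed by at most one $h_j$. Any
    $k$ or fewer elements of $Y$ rule out at most $k$ of the $k+1$
    hypotheses, so they form a realizable set. Hence $Y$ is realizable.
\end{proof}

\subsection{Two probabilistic inequalities}

Let $U$ be a finite set and let $\rho \in [0,1]$. Random subsets
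$Z, Z' \subseteq U$ are \emph{$\rho$-correlated} if, independently for each
$u \in U$, the element $u$ belongs to $Z$ with probability $1/2$, to $Z'$ with
probability $1/2$, and to exactly one of them with probability $(1-\rho)/2$.

\begin{theorem}[Hypercontractivity {\cite{b70}, \cite[Chapter~9]{o14}}]
    \label{thm:hyper}
    If $Z, Z' \subseteq U$ are $\rho$-correlated, then for every real
    function $f$ on the subsets of $U$ we have
    $\Ex{f(Z) f(Z')} \leq \Ex{|f(Z)|^{1+\rho}}^{2/(1+\rho)}$. In particular,
    if $f$ takes values in $[0,1]$, then
    \begin{equation*}
        \Ex{f(Z) f(Z')} \leq \Ex{f(Z)}^{2/(1+\rho)}.
    \end{equation*}
\end{theorem}

\begin{lemma}[Proof in Appendix~\ref{apnd:martingale}]
    \label{lem:martingale}
    Let $\xi_1, \ldots, \xi_r \in [0,1]$ be random variables adapted to a
    filtration, and let $\mu_i$ be the conditional expectation of $\xi_i$
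    given the past. For any $\lambda > 0$, each of the inequalities
    \begin{equation*}
        \text{\emph{(a)}}\quad \sum_i \xi_i \leq 2 \sum_i \mu_i + \lambda,
        \qquad\qquad
        \text{\emph{(b)}}\quad \sum_i \mu_i \leq 2 \sum_i \xi_i + 2\lambda
    \end{equation*}
    holds with probability at least $1 - e^{-\lambda}$.
\end{lemma}


\section{Proper learning via iterated Radon points}
\label{sec:learner}

Throughout this section we fix integers $d \geq 1$ and $k \geq 2$, and a
learning problem of VC dimension at most $d$ and Helly number at most $k$. We
also fix a rule that chooses a Radon point for every $(k+1)$-tuple of
hypotheses.

\subsection{One round}

\subsubsection{Setup}

A \emph{learner} is a randomized procedure that maps each realizable sample
to a hypothesis of $\HH$. Since samples are multisets, a learner does not see
the order of its examples. A learner is \emph{consistent} if its output always
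fits all the examples it was given.

Fix an integer $N \geq 1$. A \emph{pool} is a realizable sample $U$ with at
most $N$ elements. Copies of the same example count as different elements of
the pool.

\begin{definition}
    The \emph{cost} of a learner $\Alg$ is the supremum, over all pools $U$,
    of the expected number of elements of $U$ failed by $\Alg(Z)$, where $Z$
    is a uniformly random subset of $U$.
\end{definition}

\begin{definition}
    Let $\rho \in [0,1)$. Random subsets $Z_0, \ldots, Z_k$ of a pool $U$
    form a \emph{$\rho$-deal} if the following hold.
    \begin{enumerate}[label=(\roman*),itemsep=0pt]
        \item The index sets $\{j \mid u \in Z_j\}$, for $u \in U$, are
        independent.
        \item For all $i \neq j$, the sets $Z_i$ and $Z_j$ are
        $\rho$-correlated.
        \item Each $u \in U$ is \emph{safe}, meaning that it belongs to at
        least $k$ of the sets, with probability at least $1/4$.
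    \end{enumerate}
\end{definition}

A \emph{round} takes a deal and a consistent learner $\Alg$. It computes
$h_j = \Alg(Z_j)$ for $j = 0, \ldots, k$, using independent coins, and outputs
the Radon point of $h_0, \ldots, h_k$.

\paragraph*{Intuition.}
Think of an urn that holds the outputs of $\Alg$ on all the subsets of the
pool. For an element $u$, let $p_u$ be the fraction of the urn that is red,
that is, that fails $u$. If $p_u$ is small, then the round is unlikely to draw
two red balls, and the Radon point fits $u$. If $p_u$ is large, then the urn
argument says nothing. However, the set of elements with large $p_u$ is small,
and it is determined \emph{before} the deal. On that set the Radon point is
one of few possible hypotheses, and it fits a random quarter of the elements.
Thus it cannot fail many of them.

\subsubsection{Analysis}

\begin{lemma}
    \label{lem:round}
    Let $\Alg$ be a consistent learner of cost at most $M$, where
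    $M \geq d$. Let $h$ be the output of a round that uses $\Alg$ and a
    $\rho$-deal of a pool $U$. Then the expected number of elements of $U$
    failed by $h$ is at most
    \begin{equation*}
        \frac{8d}{1-\rho} \, \ln \frac{k^2 M}{d}.
    \end{equation*}
\end{lemma}

\begin{proof}
    Set
    \begin{equation*}
        \gamma = \frac{1-\rho}{1+\rho},
        \qquad
        \Lambda = \frac{k^2 M}{d} \geq 4,
        \qquad\text{and}\qquad
        \tau = \Lambda^{-1/\gamma}.
    \end{equation*}
    For $u \in U$ and $Z \subseteq U$, let $f_u(Z)$ be the probability, over
    the coins of $\Alg$, that $\Alg(Z)$ fails $u$. Let $p_u$ be the average
    of $f_u(Z)$ over all $Z \subseteq U$. By the definition of cost,
    $\sum_u p_u \leq M$. Hence the set
    \begin{equation*}
        R = \{ u \in U \mid p_u \geq \tau \}
    \end{equation*}
    has at most $M/\tau$ elements. It depends only on $U$ and $\Alg$.

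    \smallskip
    \emph{Elements outside $R$.}
    If $h$ fails $u$, then at least two of $h_0, \ldots, h_k$ fail $u$. For
    $i \neq j$, the coins of the two runs are independent, so
    Theorem~\ref{thm:hyper} gives
    \begin{equation*}
        \Prob{h_i \text{ and } h_j \text{ fail } u}
        = \Ex{f_u(Z_i) f_u(Z_j)}
        \leq p_u^{2/(1+\rho)}
        = p_u^{1+\gamma}.
    \end{equation*}
    There are $\binom{k+1}{2} \leq k^2$ pairs. Therefore
    \begin{equation}
        \label{eq:rare}
        \sum_{u \in U \setminus R} \Prob{h \text{ fails } u}
        \leq k^2 \sum_{u \in U \setminus R} p_u^{1+\gamma}
        \leq k^2 \tau^{\gamma} M
        = d.
    \end{equation}

    \smallskip
    \emph{Elements of $R$.}
    Let $\FF$ be the family of all the sets
    $\{ u \in R \mid g \text{ fails } u \}$, for $g \in \HH$. We apply
    Lemma~\ref{lem:sauer} with $m = M/\tau$. Since $eM/d \leq \Lambda$, it
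    gives
    \begin{equation*}
        \ln |\FF|
        \leq d \ln \frac{eM}{d\tau}
        \leq d \Bigl( 1 + \frac{1}{\gamma} \Bigr) \ln \Lambda.
    \end{equation*}
    Let $F$ be the set of elements of $R$ failed by $h$. As $h \in \HH$, we
    have $F \in \FF$. Since $\Alg$ is consistent, a safe element is fitted by
    at least $k$ of $h_0, \ldots, h_k$, and thus by $h$. So $F$ contains no
    safe element. By (i) and (iii), a fixed set $T \in \FF$ contains no safe
    element with probability at most $(3/4)^{|T|}$. Consequently,
    \begin{equation*}
        \Ex{ (4/3)^{|F|} }
        = \sum_{T \in \FF} (4/3)^{|T|} \Prob{F = T}
        \leq |\FF|,
    \end{equation*}
    and by Jensen's inequality
    \begin{equation}
        \label{eq:common}
        \Ex{|F|}
        \leq \frac{\ln |\FF|}{\ln (4/3)}
        \leq 3.5 \, d \Bigl( 1 + \frac{1}{\gamma} \Bigr) \ln \Lambda.
    \end{equation}

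    Finally, $1 + 1/\gamma = 2/(1-\rho) \geq 2$ and $\ln \Lambda \geq 1$. So
    the sum of the bounds in Eq.~\eqref{eq:rare} and Eq.~\eqref{eq:common} is
    at most $4d(1+1/\gamma) \ln \Lambda = 8d (\ln \Lambda)/(1-\rho)$.
\end{proof}

\subsection{The algorithm}

Lemma~\ref{lem:round} is strongest when $\rho$ is bounded away from $1$. But
then the output need not be consistent, so it cannot be fed into another
round. We therefore use two kinds of rounds. The first kind preserves
consistency and loses a factor of $k$. The second kind is used once, at the
end, and moves that factor inside a logarithm.

\subsubsection{Rounds that preserve consistency}

Given a consistent learner $\Alg$, the learner $\Refine(\Alg)$ processes a
sample $S$ as follows.
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
    \item Place each element of $S$, independently and uniformly, in one of
    the bins $0, \ldots, k$.
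    \item For each $j$, let $Z_j$ be $S$ without the contents of bin $j$.
    \item Output the Radon point of $\Alg(Z_0), \ldots, \Alg(Z_k)$.
\end{enumerate}
Each element of $S$ lies in $k$ of the sets $Z_j$, so $\Refine(\Alg)$ is
consistent.

\begin{lemma}
    \label{lem:refine}
    If $\Alg$ is consistent and has cost at most $M$, where $M \geq d$, then
    $\Refine(\Alg)$ has cost at most $12 k d \ln (k^2 M/d)$.
\end{lemma}

\begin{proof}
    Let $q = (k+1)/(2k) \in (1/2, 3/4]$. Take any pool $U'$, and form $S$ by
    keeping each element of $U'$ independently with probability $q$. Run
    $\Refine(\Alg)$ on $S$. An element of $U'$ belongs to $Z_j$ with
    probability $qk/(k+1) = 1/2$. For $i \neq j$, it belongs to exactly one
    of $Z_i$ and $Z_j$ with probability $2q/(k+1) = 1/k$. It is safe with
    probability $q$. Thus $Z_0, \ldots, Z_k$ is a $(1-2/k)$-deal of $U'$. By
    Lemma~\ref{lem:round}, the expected number of elements of $U'$ failed by
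    the output is at most $b = 4kd \ln(k^2 M/d)$.

    It remains to pass from density $q$ to density $1/2$. Let $U$ be a pool.
    Form $U'$ by keeping each element of $U$ independently with probability
    $1/(2q)$, and form $S \subseteq U'$ as above. Then $S$ is a uniformly
    random subset of $U$. Let $F$ be the set of elements of $U$ failed by the
    output of $\Refine(\Alg)$ on $S$. By consistency,
    $F \subseteq U \setminus S$. Conditioned on $S$ and on the coins of the
    learner, $F$ is fixed, and each element of $U \setminus S$ belongs to
    $U'$ with probability
    \begin{equation*}
        \frac{(1-q)/(2q)}{1/2} = \frac{1-q}{q} \geq \frac{1}{3}.
    \end{equation*}
    Hence $\Ex{|F|} \leq 3 \Ex{|F \cap U'|} \leq 3b$.
\end{proof}

Let $\Alg_0$ be any consistent learner, let $\Alg_{i+1} = \Refine(\Alg_i)$,
and let $\Alg_* = \Alg_{\ln^* N}$. Set $a = 300 k \ln k$. For $k \geq 2$ we
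have $300 \ln k \leq k^8$, and so
\begin{equation}
    \label{eq:a}
    \ln (k^2 a) \leq 11 \ln k.
\end{equation}

\begin{lemma}
    \label{lem:consistent}
    The learner $\Alg_*$ is consistent and has cost at most $ad$.
\end{lemma}

\begin{proof}
    Let $y_0 = N$ and $y_{i+1} = \max(1, \ln y_i)$. We claim that $\Alg_i$
    has cost at most $a d y_i$. This suffices, because $y_i = 1$ for
    $i = \ln^* N$. For $i = 0$ the claim holds since no cost exceeds $N$. If
    it holds for $i$, then by Lemma~\ref{lem:refine} and Eq.~\eqref{eq:a} the
    cost of $\Alg_{i+1}$ is at most
    \begin{equation*}
        12 k d \ln (k^2 a y_i)
        \leq 132 \, k d \ln k + 12 \, k d \ln y_i
        \leq \frac{ad}{2} + \frac{ad}{2} \ln y_i
        \leq a d \, y_{i+1}. \qedhere
    \end{equation*}
\end{proof}

\subsubsection{The last round}

The learner $\Last$ distributes a sample $S$ among the sets
$Z_0, \ldots, Z_k$, treating the elements of $S$ independently.
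\begin{enumerate}[label=(\Alph*),itemsep=0pt]
    \item With probability $1/4$, the element is \emph{discarded}.
    \item With probability $1/4$, it is added to all the sets.
    \item With probability $1/2$, it is added to each set according to a
    separate fair coin.
\end{enumerate}
It then outputs the Radon point of $\Alg_*(Z_0), \ldots, \Alg_*(Z_k)$.

\begin{lemma}
    \label{lem:loo}
    Let $B = 704 \, d \ln k$. For every pool $U$ we have
    \begin{equation*}
        \sum_{u \in U} \Prob{ \Last(U \setminus \{u\}) \text{ fails } u }
        \leq B.
    \end{equation*}
\end{lemma}

\begin{proof}
    Run $\Last$ on all of $U$. An element belongs to $Z_j$ with probability
    $1/2$. For $i \neq j$, it belongs to exactly one of $Z_i$ and $Z_j$ with
    probability $1/4$. It is safe with probability at least $1/4$. So
    $Z_0, \ldots, Z_k$ is a $(1/2)$-deal. By Lemma~\ref{lem:round},
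    Lemma~\ref{lem:consistent} and Eq.~\eqref{eq:a},
    \begin{equation*}
        \sum_{u \in U} \Prob{ \Last(U) \text{ fails } u }
        \leq 16 d \ln (k^2 a)
        \leq 176 \, d \ln k.
    \end{equation*}
    Conditioned on $u$ being discarded, $\Last(U)$ has the same distribution
    as $\Last(U \setminus \{u\})$. Since $u$ is discarded with probability
    $1/4$, we get
    $\Prob{\Last(U \setminus \{u\}) \text{ fails } u}
    \leq 4 \Prob{\Last(U) \text{ fails } u}$.
\end{proof}

\subsection{The result}

By symmetry, Lemma~\ref{lem:loo} implies that the expected error of $\Last$ on
$n < N$ independent examples is at most $B/(n+1)$. To get a bound that holds
with high probability we use the two-sided martingale argument of Aden-Ali
\etal\ \cite{acsz23}. They finish with a majority vote. We use a validation
set instead, so that the learner stays proper.

\begin{theorem}
    \label{thm:main}
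    Consider a learning problem of VC dimension at most $d$ and Helly number
    at most $k$, where $d \geq 1$ and $k \geq 2$. For every $n \geq 1$ and
    $\delta \in (0,1)$ there is a randomized algorithm that, given $3n$
    independent examples from any realizable distribution, outputs a
    hypothesis $\hat{h} \in \HH$ such that, with probability at least
    $1-\delta$,
    \begin{equation*}
        \err(\hat{h})
        \leq \frac{32 B + 38 \ln (5/\delta)}{n}
        = O\Bigl( \frac{d \log k + \log \delta^{-1}}{n} \Bigr),
    \end{equation*}
    where $B = 704 \, d \ln k$.
\end{theorem}

\begin{proof}
    Set $N = 2n$, $\lambda = \ln (5/\delta)$ and
    $s = \lceil \log_2 (5/\delta) \rceil$. Let $z_1, \ldots, z_{3n}$ be the
    examples, which almost surely form a realizable sample. Let $S_t$ be the
    multiset $\{z_1, \ldots, z_t\}$. The algorithm generates $s$ independent
    \emph{candidates}. Each one is obtained by picking
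    $t \in \{n+1, \ldots, 2n\}$ uniformly and running $\Last$ on $S_{t-1}$.
    For a candidate $h$, let $V(h)$ be the number of examples among
    $z_{2n+1}, \ldots, z_{3n}$ that it fails. The algorithm outputs a
    candidate $\hat{h}$ that minimizes $V$.

    For $n < t \leq 2n$, let $\ell_t$ be the probability that
    $\Last(S_{t-1})$ fails $z_t$, and let $e_t$ be the expected error of
    $\Last(S_{t-1})$. Both are taken over the coins of $\Last$ only, so they
    are functions of the examples. Each of the following five steps goes
    wrong with probability at most $\delta/5$.

    \begin{enumerate}[label=(\roman*),itemsep=2pt]
        \item Reveal $S_{2n}$, and then $z_{2n}, z_{2n-1}, \ldots, z_{n+1}$
        in this order. Just before $z_t$ is revealed, we know $S_t$, and
        $z_t$ is a uniformly random element of it. By Lemma~\ref{lem:loo},
        the conditional expectation of $\ell_t$ is at most $B/t \leq B/n$.
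        Once $z_t$ is revealed, $\ell_t$ is determined. So
        Lemma~\ref{lem:martingale}(a) gives
        $\sum_t \ell_t \leq 2B + \lambda$.

        \item Now reveal the examples in their original order. The
        conditional expectation of $\ell_t$ given $z_1, \ldots, z_{t-1}$ is
        $e_t$. So Lemma~\ref{lem:martingale}(b) gives
        $\sum_t e_t \leq 2 \sum_t \ell_t + 2\lambda \leq 4(B + \lambda)$.

        \item Given $z_1, \ldots, z_{2n}$, the candidates are independent,
        and each has expected error $\sum_t e_t / n$. By Markov's inequality,
        except with probability $2^{-s} \leq \delta/5$, some candidate has
        error at most $8(B+\lambda)/n$. Let $g$ be a candidate of minimum
        error.

        \item The last $n$ examples are independent of the candidates. So
        Lemma~\ref{lem:martingale}(a) gives
        $V(g) \leq 2n \, \err(g) + \lambda \leq 16B + 17\lambda$.

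        \item Apply Lemma~\ref{lem:martingale}(b) to each candidate, with
        $2\lambda$ in place of $\lambda$. As $s e^{-2\lambda} \leq \delta/5$,
        all candidates $h$ satisfy $n \, \err(h) \leq 2V(h) + 4\lambda$.
    \end{enumerate}
    Since $V(\hat{h}) \leq V(g)$, we conclude that
    $n \, \err(\hat{h}) \leq 32B + 38\lambda$.
\end{proof}

\begin{remark}
    The Helly number enters the proof only through Lemma~\ref{lem:radon}.
    Bousquet \etal\ \cite{bhmz20} state Eq.~\eqref{eq:bhmz} for the possibly
    smaller \emph{projection number}. This is the least $k \geq 2$ such that,
    for every finite multiset of hypotheses, some member of $\HH$ agrees with
    their majority on all points where less than a $1/k$ fraction of them
    dissent. For $k+1$ hypotheses, such a member is a Radon point. Thus
    Theorem~\ref{thm:main} holds for the projection number as well.
\end{remark}

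\begin{remark}
    The algorithm uses two primitives: finding a hypothesis that fits a
    sample, and finding a Radon point. It calls them
    $O\bigl( (k+1)^{\ln^* n + 2} \log (5/\delta) \bigr)$ times. How hard the
    primitives are depends on the class, and we make no claim about the
    running time. The output need not fit the whole sample, and we do not
    know whether a consistent learner can achieve the same bound.
\end{remark}


\section{Application I: The sample complexity of proper learning}
\label{sec:tight}

We now return to binary classification and show that Theorem~\ref{thm:main}
is tight.

\subsection{A guessing game}

Let $q \geq 2$ be an integer, and let $\eta \in (0,1/2]$ satisfy
$(q-1)\eta \leq 1$. A secret $\sigma \in \{1, \ldots, q\}$ is chosen
uniformly. The player sees $n$ independent draws. A draw equals each of the
$q-1$ values other than $\sigma$ with probability $\eta$, and is blank
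otherwise. The player then has to guess $\sigma$.

\begin{lemma}[Proof in Appendix~\ref{apnd:game}]
    \label{lem:game}
    If $n \leq (\ln q)/(2\eta)$, then every (randomized) player guesses
    wrong with probability at least $1/6$.
\end{lemma}

\subsection{The result}

\begin{theorem}
    \label{thm:tight}
    Let $d \geq 1$ and $k \geq 2$ be integers, and let
    $\eps \in (0, 1/48]$ and $\delta \in (0, 1/20]$. The maximum of
    $m_\HH(\eps,\delta)$, over all binary classes $\HH$ of VC dimension at
    most $d$ and dual Helly number at most $k$, is
    \begin{equation*}
        \Theta\Bigl(
        \frac{d \log \min(k, \eps^{-1}) + \log \delta^{-1}}{\eps} \Bigr).
    \end{equation*}
\end{theorem}

\begin{proof}
    The upper bound is Theorem~\ref{thm:main} if $k \leq \eps^{-1}$, and
    Eq.~\eqref{eq:erm} otherwise.

    For the lower bound, let $q = \min(k, \lfloor 1/(24\eps) \rfloor)$. Then
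    $q \geq 2$ and $\ln q = \Omega(\log \min(k, \eps^{-1}))$. The domain
    consists of a point $x_0$ and of a grid of points $(i,j)$, with rows
    $i = 1, \ldots, d$ and columns $j = 1, \ldots, q$. For each
    $\sigma \in \{1, \ldots, q\}^d$, the class $\HH$ contains the function
    $h_\sigma$ that is $1$ exactly on the points $(i, \sigma_i)$.

    A set of points is shattered if and only if it avoids $x_0$ and has at
    most one point in each row, so the VC dimension is $d$. A set of examples
    that is not realizable must contain one of the following: the example
    $(x_0, 1)$, a point with both labels, two positive examples in one row,
    or all the $q$ negative examples of one row. So the dual Helly number is
    at most $q \leq k$.

    \smallskip
    \emph{The term $(d \log q)/\eps$.}
    Let $\eta = 12\eps/d$. Choose $\sigma$ uniformly. Give mass $\eta$ to
    each point $(i,j)$ with $j \neq \sigma_i$, and give the remaining mass to
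    $x_0$. This is possible because $d(q-1)\eta \leq 1/2$. All labels are
    $0$, in agreement with $h_\sigma$. If a proper learner outputs
    $h_{\sigma'}$, then its error is $12 \eps \phi$, where $\phi$ is the
    fraction of the rows with $\sigma'_i \neq \sigma_i$.

    Suppose that $n \leq (\ln q)/(2\eta) = (d \ln q)/(24\eps)$. Fix a row
    $i$, and condition on the other coordinates of $\sigma$. The examples
    outside row $i$ act as blanks, since their distribution does not depend
    on $\sigma_i$. By Lemma~\ref{lem:game}, $\sigma'_i \neq \sigma_i$ with
    probability at least $1/6$. Hence $\Ex{\phi} \geq 1/6$, and as
    $\phi \leq 1$, we get $\Prob{\phi > 1/12} \geq 1/11 > \delta$. So for
    some $\sigma$ the error exceeds $\eps$ with probability greater than
    $\delta$.

    \smallskip
    \emph{The term $(\log \delta^{-1})/\eps$.}
    Choose $\sigma$ uniformly. Give mass $2\eps$ to the positive example at
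    $(1, \sigma_1)$, and the remaining mass to $(x_0, 0)$. With probability
    $(1-2\eps)^n \geq e^{-4\eps n}$, the learner sees only $x_0$. It then has
    error $2\eps$ with probability at least $1/2$. So a successful learner
    needs $n \geq \ln(1/(2\delta))/(4\eps)$.
\end{proof}


\section{Application II: The price of being proper}
\label{sec:price}

Theorem~\ref{thm:tight} is about the worst class with given parameters. Here
we fix a single binary class $\HH$, and consider the quantity
\begin{equation*}
    \pi(\HH) = \sup_{0 < \eps \leq 1/2} \eps \cdot m_\HH(\eps, 1/20).
\end{equation*}
For improper learners the analogous quantity is $O(d)$ \cite{h16}. The lower
bound below is essentially from \cite{bhmz20}, and we include its short proof.
The upper bound that follows from their work is $O(d k^2 \log k)$.

\begin{theorem}
    \label{thm:price}
    Let $\HH$ be a binary class of VC dimension $d \geq 1$ and finite dual
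    Helly number $k \geq 3$. Then
    \begin{equation*}
        \frac{\ln k}{3} \leq \pi(\HH) \leq O(d \log k).
    \end{equation*}
    In particular, $\pi(\HH) = \Theta(\log k)$ for every such class with
    $d = O(1)$.
\end{theorem}

\begin{proof}
    The upper bound follows from Theorem~\ref{thm:main}.

    As the dual Helly number is exactly $k$, there is a set
    $\{w_1, \ldots, w_k\}$ of examples that is not realizable, although all
    its proper subsets are. Choose $\sigma \in \{1, \ldots, k\}$ uniformly,
    and consider the uniform distribution on the $k-1$ examples other than
    $w_\sigma$. It is realizable. The output of a proper learner fails some
    $w_j$, and we take the smallest such $j$ as a guess for $\sigma$. If the
    guess is wrong, then the error is at least $1/(k-1) > 1/k$. By
    Lemma~\ref{lem:game}, with $q = k$ and $\eta = 1/(k-1)$, this has
    probability at least $1/6$ whenever $n \leq (k-1)(\ln k)/2$. Taking
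    $\eps = 1/k$ gives $\pi(\HH) \geq (k-1)(\ln k)/(2k) \geq (\ln k)/3$.
\end{proof}


\appendix

\section{Missing proofs}
\label{apnd:missing}

\subsection{Proof of Lemma~\ref{lem:martingale}}
\label{apnd:martingale}

\begin{proof}
    For $x \in [0,1]$, convexity gives $e^x \leq 1 + 2x$ and
    $e^{-x} \leq 1 - x/2$. Hence, given the past, the expectation of
    $e^{\xi_i}$ is at most $e^{2\mu_i}$, and that of $e^{-\xi_i}$ is at most
    $e^{-\mu_i/2}$. It follows that both
    \begin{equation*}
        \exp\Bigl( \sum_i \xi_i - 2 \sum_i \mu_i \Bigr)
        \qquad\text{and}\qquad
        \exp\Bigl( \frac{1}{2} \sum_i \mu_i - \sum_i \xi_i \Bigr)
    \end{equation*}
    have expectation at most $1$. By Markov's inequality, each of them
    exceeds $e^{\lambda}$ with probability at most $e^{-\lambda}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:game}}
\label{apnd:game}

\begin{proof}
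    Let $W$ be the number of values other than $\sigma$ that are never drawn.
    Since $\eta \leq 1/2$, we have $(1-\eta)^n \geq e^{-2\eta n} \geq 1/q$,
    and so $\Ex{W} \geq (q-1)/q \geq 1/2$. Moreover,
    \begin{equation*}
        \Ex{W(W-1)} = (q-1)(q-2)(1-2\eta)^n \leq \Ex{W}^2.
    \end{equation*}
    By the Cauchy--Schwarz inequality,
    \begin{equation*}
        \Prob{W \geq 1}
        \geq \frac{\Ex{W}^2}{\Ex{W^2}}
        \geq \frac{\Ex{W}}{1 + \Ex{W}}
        \geq \frac{1}{3}.
    \end{equation*}
    A given sequence of draws is equally likely under all the secrets that do
    not appear in it. Thus, conditioned on the draws, $\sigma$ is uniform
    among the $W+1$ values that were not drawn. When $W \geq 1$, any guess is
    therefore wrong with probability at least $1/2$.
\end{proof}

\end{document}
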